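\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\D}{\mathcal D}

\title{\textbf{A Short Proof of Existence and Nonlinear Stability of
Steady-States to the Outflow Problem for the Full Two-Phase Flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorems of Li, Zhao and Zuo on the existence,
nonlinear stability and convergence rates of steady-states for the outflow
problem of the full two-phase flow model. The stationary equations are written
as a gradient system. Stability and all the rates follow from one weighted
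entropy inequality, which closes at the $L^2$ level, and one derivative
estimate. The restriction on the two sound speeds in the sonic stability theorem
is removed. The existence statement is also corrected: there is no subsonic
steady-state of small positive strength, and the sonic steady-state in general
contains an exponential layer.
\end{abstract}

\section{Introduction}

The full two-phase flow model describes two viscous compressible fluids which
exchange momentum through a drag force. In a half line it reads
\begin{equation}\label{f}
\left\{
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+[\rho u^2+p_1(\rho)]_x=\mu u_{xx}+n(v-u),\\
&n_t+(nv)_x=0,\\
&(nv)_t+[nv^2+p_2(n)]_x=(nv_x)_x-n(v-u),\qquad x>0,\ t>0.
\end{aligned}\right.
\end{equation}
Here $\rho,n>0$ are the densities, $u,v$ are the velocities, $\mu>0$, and
$p_1=A_1\rho^\gamma$, $p_2=A_2n^\alpha$ with $A_1,A_2>0$ and $\gamma,\alpha\ge1$.
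The outflow problem consists of \eqref{f} and the conditions
\begin{equation}\label{ibc}
\begin{gathered}
(\rho,u,n,v)(0,x)=(\rho_0,u_0,n_0,v_0)(x)\to(\rho_+,u_+,n_+,u_+)
\quad(x\to\infty),\\
(u,v)(t,0)=(u_-,u_-),
\end{gathered}
\end{equation}
where $\rho_+,n_+>0$ and $u_\pm<0$. We always assume the compatibility condition
$u_0(0)=v_0(0)=u_-$.

For one isentropic fluid, Kawashima--Nishibata--Zhu \cite{KNZ} constructed
steady-states of the outflow problem and proved their stability. Convergence
rates were found by Nakamura--Nishibata--Yuge \cite{NNY} and
Nakamura--Ueda--Kawashima \cite{NUK}. Heat-conducting gases were treated in
\cite{KNNZ}, general hyperbolic-parabolic conservation laws in \cite{NN}, and
steady-states of large amplitude in \cite{WWY}. For two phases, Li--Zhao studied
the outflow problem of a related model \cite{LZ1} and the inflow problem of
\eqref{f} \cite{LZ2}. The problem \eqref{f}--\eqref{ibc} was studied by
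Li--Zhao--Zuo \cite{LZZ}. The purpose of the present paper is to prove their
three theorems by a simpler method. No lemma of \cite{LZZ} is used.

A steady-state is a time-independent solution $(\wt\rho,\wt u,\wt n,\wt v)(x)$
of \eqref{f} with positive densities such that
\begin{equation}\label{sbc}
(\wt u,\wt v)(0)=(u_-,u_-),\qquad
\lim_{x\to\infty}(\wt\rho,\wt u,\wt n,\wt v)=(\rho_+,u_+,n_+,u_+).
\end{equation}
Its strength is $\delta:=|u_--u_+|$. As in \cite{LZZ}, define
\begin{gather*}
M_+:=\frac{|u_+|}{c_+},\qquad
c_+^2:=\frac{\rho_+p_1'(\rho_+)+n_+p_2'(n_+)}{\rho_++n_+},\qquad
b:=\frac{\rho_+(u_+^2-p_1'(\rho_+))}{|u_+|\sqrt{(\mu+n_+)n_+}},\\
a:=\frac{\gamma(\gamma+1)p_1(\rho_+)+\alpha(\alpha+1)p_2(n_+)}
{2u_+^2(1+b^2)(\mu+n_+)},\qquad
\lambda^*:=2+\sqrt{8+\frac1{1+b^2}}.
\end{gather*}

\begin{thm}\label{T1}
Let $\delta>0$ be sufficiently small. A steady-state exists if and only if either
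$M_+>1$, or $M_+=1$ and $u_-<u_+$. It is unique. Put
$\wt U:=(\wt\rho-\rho_+,\wt u-u_+,\wt n-n_+,\wt v-u_+)$ and let $k=0,1,2,3$. If
$M_+>1$, then
\begin{equation}\label{sup}
|\partial_x^k\wt U|\le C\delta e^{-c_0x}.
\end{equation}
If $M_+=1$, there are a number $0\le\delta_*\le C\delta^2$ and a smooth decreasing
function $\sigma$ with
\begin{equation}\label{sig}
\sigma(0)=\delta,\quad \sigma_x=-a\sigma^2+O(\sigma^3),\quad
\frac{c\delta}{1+\delta x}\le\sigma\le\frac{C\delta}{1+\delta x},\quad
|\partial_x^k\sigma|\le C\sigma^{k+1},
\end{equation}
such that
\begin{gather}
|\partial_x^k\wt U|\le C(\sigma^{k+1}+\delta_*e^{-c_0x}),\label{son1}\\
\wt u,\,\wt v=u_+-\sigma+O(\sigma^2),\qquad
\wt u_x,\,\wt v_x=a\sigma^2+O(\sigma^3+\delta_*e^{-c_0x}).\label{son2}
\end{gather}
The positive constants $c,c_0,C$ do not depend on $\delta$.
\end{thm}

\begin{rmk}
Theorem 1.1 of \cite{LZZ} asserts existence for $u_-$ in an unspecified set
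$\Omega_-$. Theorem \ref{T1} determines this set near $u_+$, and differs from
that statement in two respects. First, for $M_+<1$ no $u_-\ne u_+$ close to $u_+$
is admissible, so the subsonic assertions of \cite{LZZ}, including stability, are
vacuous. Second, \eqref{son1}--\eqref{son2} appear there without the term
$\delta_*e^{-c_0x}$. Remark \ref{layer} shows that this stronger form is false
for $b\neq0$, and that it follows from ours whenever it is true.
\end{rmk}

Write $\Phi=(\phi,\psi)$ for the perturbation, where
$\phi=(\phi_1,\phi_2):=(\rho-\wt\rho,n-\wt n)$ and
$\psi=(\psi_1,\psi_2):=(u-\wt u,v-\wt v)$. Its initial value is $\Phi_0$.

\begin{thm}\label{T2}
Consider any steady-state of Theorem \ref{T1}. There is $\ve_0>0$ such that, if
$\|\Phi_0\|_{H^1}+\delta\le\ve_0$, the problem \eqref{f}--\eqref{ibc} has a unique
global solution with
\[
\Phi\in C([0,\infty);H^1),\qquad \phi_x\in L^2(0,\infty;L^2),\qquad
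\psi_x\in L^2(0,\infty;H^1),
\]
and $\|\Phi(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{thm}

\begin{thm}\label{T3}
{\rm(i)} Let $M_+>1$ and $\lambda>0$. If $(1+x)^{\lambda/2}\Phi_0\in L^2$, the
solution of Theorem \ref{T2} satisfies
\[
\|\Phi(t)\|_{H^1}\le C\big(\|\Phi_0\|_{H^1}+\|(1+x)^{\lambda/2}\Phi_0\|_{L^2}\big)
(1+t)^{-\lambda/2}.
\]
If $e^{\lambda x/2}\Phi_0\in L^2$, then
$\|\Phi(t)\|_{H^1}\le C(\|\Phi_0\|_{H^1}+\|e^{\lambda x/2}\Phi_0\|_{L^2})e^{-ct}$.

{\rm(ii)} Let $M_+=1$ and $1\le\lambda<\lambda^*$. There is $\ve_0>0$ such that,
if $\|\sigma^{-\lambda/2}\Phi_0\|_{H^1}+\delta\le\ve_0$, the global solution
satisfies, for every $\nu\in[0,\lambda]$,
\begin{gather*}
\sigma^{-\nu/2}\Phi\in C([0,\infty);H^1),\quad
\sigma^{-\nu/2}\phi_x\in L^2(0,\infty;L^2),\quad
\sigma^{-\nu/2}\psi_x\in L^2(0,\infty;H^1),\\
\|\sigma^{-\nu/2}\Phi(t)\|_{H^1}\le
C\|\sigma^{-\lambda/2}\Phi_0\|_{H^1}(1+t)^{-(\lambda-\nu)/4}.
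\end{gather*}
\end{thm}

\begin{rmk}
For $M_+=1$, Theorem 1.2 of \cite{LZZ} also requires an upper bound on
$|p_1'(\rho_+)-p_2'(n_+)|$, which Theorem \ref{T2} does not need. Theorem
\ref{T3} contains Theorem 1.3 of \cite{LZZ} and the exponential rate stated after
it. Its constants are independent of $\delta$.
\end{rmk}

We now describe the method. The proof in \cite{LZZ} uses nine energy lemmas,
several auxiliary matrices with a diagonalization, and two inductions on time
weights. These are replaced by two lemmas, for three reasons.
\begin{enumerate}
\item In terms of the perturbed mass fluxes, the entropy flux is diagonal up to
cubic terms; see \eqref{H}. An increasing weight close to $1$ then controls the
mass fluxes. So the $L^2$ estimate closes without density derivatives and without
a condition on the sound speeds.
\item That estimate involves the weight $w$ only through bounds on $w_x/w$ and
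$w_t/w$. Each rate therefore comes from substituting one space-time weight.
\item The derivative estimate is the same for both phases and both regimes, and
it transfers decay from $L^2$ to $H^1$.
\end{enumerate}

The individual tools are known. The relative entropy framework is that of
\cite{KNZ,LZZ}. The use of Hardy's inequality for degenerate waves is due to
Kawashima--Kurata \cite{KK}, and the treatment of the cubic term follows
\cite{KNNZ,LZZ}. Bounded monotone weights go back to Goodman \cite{Go}; see also
\cite{Al,KV}. Moving weights are familiar from \cite{MM}. The density estimate
uses the effective velocity of Kanel' and Bresch--Desjardins \cite{Ka,BD}, in the
form of a damping estimate as in \cite{MZ}. Gradient structures are classical for
viscous shock profiles \cite{Sm}.

\medskip\noindent\textbf{Notation.}
Spatial integrals and norms are over $\mathbb R_+$. We write $\|\cdot\|$ and
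$\|\cdot\|_1$ for the $L^2$ and $H^1$ norms, and $\|g\|_W:=\|\sqrt W g\|$. The
positive constants $c,C$, and those in $O(\cdot)$, are independent of $\delta$,
of time and of the solution.

\medskip
Section \ref{S2} constructs the steady-states. Section \ref{S3} contains the two
energy lemmas and the proof of stability, and Section \ref{S4} derives the rates.

\section{Existence of Steady-State}\label{S2}

Let $j_1:=\rho_+u_+$ and $j_2:=n_+u_+$. The stationary mass equations give
$\wt\rho=j_1/\wt u$ and $\wt n=j_2/\wt v$. For $s<0$ define
\[
F_i(s):=j_i(s-u_+)+p_i(j_i/s)-p_i(j_i/u_+),\qquad F:=F_1+F_2.
\]
With $r=j_i/s$ we have
\begin{equation}\label{F}
F_i'(s)=\frac{r(s^2-p_i'(r))}{s},\qquad
F_i''(s)=\frac{r^2p_i''(r)+2rp_i'(r)}{s^2}>0.
\end{equation}
In particular $F'(u_+)$ has the sign of $1-M_+$. Set $\beta:=F_1'(u_+)$ and
$f:=\frac12F''(u_+)$. The definitions of $a$ and $b$ become
\begin{equation}\label{ab}
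a\Big(\mu+n_++\frac{\beta^2}{n_+}\Big)=f,\qquad a(\mu+n_+)=\frac f{1+b^2}.
\end{equation}
Tildes are omitted in the rest of this section.

\begin{lem}\label{grad}
Steady-states correspond exactly to the solutions $X=(u,v,q)$ of
\begin{equation}\label{ode}
\mu u_x=F_1(u)+q,\qquad nv_x=F_2(v)-q,\qquad n^{-1}q_x=u-v\qquad(n=j_2/v)
\end{equation}
with $u(0)=v(0)=u_-$ and $X(\infty)=X_+:=(u_+,u_+,0)$. They satisfy
\begin{equation}\label{id}
\int\big[\mu u_x^2+nv_x^2+n(u-v)^2\big]dx=\int_{u_-}^{u_+}F(s)\,ds,
\end{equation}
and $\sup_x|X-X_+|\to0$ as $\delta\to0$.
\end{lem}

\begin{proof}
For a steady-state put $q:=\mu u_x-F_1(u)$ and $\bar q:=nv_x-F_2(v)$. The momentum
equations say that $q_x=-\bar q_x=n(u-v)$, which tends to $0$ at infinity. The
means of $q$ and $\bar q$ over $[x,x+1]$ also tend to $0$, since
$nv_x=j_2(\log|v|)_x$. Hence $q,\bar q\to0$ and $\bar q=-q$, which is
\eqref{ode}. The converse follows by differentiation.

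System \eqref{ode} is the gradient system
\[
\operatorname{diag}(\mu,n,n^{-1})X_x=\nabla V(X),\qquad
V:=\int_{u_+}^uF_1+\int_{u_+}^vF_2+q(u-v).
\]
Integrating $V(X)_x$ gives \eqref{id}, so the total increase of $V$ is
$O(\delta^2)$. Critical points of $V$ satisfy $u=v$, $F(u)=0$ and $q=-F_1(u)$.
As $F$ is strictly convex, $X_+$ is an isolated one. Thus, for each small $r>0$,
we have $V(X)_x\ge c_r|X_x|$ in the shell $r/2\le|X-X_+|\le r$, with $c_r>0$. An
orbit which passes from outside the shell to $X_+$ increases $V$ by at least
$c_rr/2$. This is impossible for small $\delta$.
\end{proof}

We use the following invariant manifold theorem \cite{Ke,Va}. Near an equilibrium
of a $C^{k+1}$ vector field, $1\le k<\infty$, there are locally invariant $C^k$
manifolds, the center and the center-stable manifold, tangent to the spectral
subspaces $\{\operatorname{Re}=0\}$ and $\{\operatorname{Re}\le0\}$ of the
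linearization. Every forward orbit which stays close enough to the equilibrium
lies in the center-stable manifold. We take $k$ as large as needed.

\begin{proof}[Proof of Theorem \ref{T1}]
For $\delta>0$ the left side of \eqref{id} is positive, while the right side is
\[
-\tfrac12F'(u_+)\delta^2+\tfrac13f(u_+-u_-)^3+O(\delta^4).
\]
This excludes $M_+<1$, and it excludes $u_->u_+$ when $M_+=1$.

Let $M_+\ge1$. The linearization of \eqref{ode} at $X_+$ is a positive diagonal
matrix times the Hessian of $V$, whose quadratic form is
\[
B(\xi)=F'(u_+)\xi_1^2+(\xi_1-\xi_2)\big(2\xi_3-F_2'(u_+)(\xi_1+\xi_2)\big).
\]
Its eigenvalues are therefore real: one is positive, one is negative, and the
third has the sign of $F'(u_+)\le0$. So the center-stable subspace is a plane, on
which $B<0$ except on the kernel of the Hessian. The vector $(0,0,1)$ is not in
that kernel and has $B=0$, so it is transversal to the plane. Hence the
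center-stable manifold is a graph $q=q_*(u,v)$. By Lemma \ref{grad}, the only
candidate for a steady-state is the orbit starting at $(u_-,u_-,q_*(u_-,u_-))$.
This proves uniqueness. It remains to follow this orbit in the planar system for
$(u,v)$ on the graph.

If $M_+>1$, the planar system has a sink at $(u_+,u_+)$. This gives \eqref{sup}
for $k=0$, and differentiating the system gives the other cases.

If $M_+=1$, the planar system has eigenvalues $0$ and $-c_*<0$, and the kernel of
the Hessian is spanned by $(1,1,-\beta)$. So there is a center curve $v=h(u)$ with
$h'(u_+)=1$. Put $z:=u_+-u$. On this curve, the last equation of \eqref{ode} and
the sum of the first two give
\[
n(v-u)=(\beta+O(z))u_x,\qquad
(\mu+n_++O(z))u_x=fz^2+O(z^3)-(\beta+O(z))(v-u).
\]
By \eqref{ab}, it follows that $u_x=az^2+O(z^3)$ on the curve, and that
$h(u)-u=a\beta z^2/n_++O(z^3)$. In the coordinates $z$ and $y:=v-h(u)$ the planar
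system thus reads
\begin{equation}\label{zy}
z_x=-az^2+a_1z^3+O(z^4+|y|),\qquad y_x=\big(-c_*+O(|z|+|y|)\big)y
\end{equation}
for some constant $a_1$. For $u_-<u_+$ the initial values satisfy
\begin{equation}\label{y0}
z(0)=\delta,\qquad \delta_*:=|y(0)|=a|\beta|\delta^2/n_++O(\delta^3).
\end{equation}

Define $\sigma$ by $\sigma_x=-a\sigma^2+a_1\sigma^3$ and $\sigma(0)=\delta$. Then
$(1/\sigma)_x=a-a_1\sigma$, and \eqref{sig} follows. As long as
$\sigma/2\le z\le2\sigma$ and $|y|\le\delta$, we have $|y|\le\delta_*e^{-2c_0x}$
with $c_0:=c_*/4$. Hence $|y|/z^2\le Ce^{-c_0x}$, and $g:=1/z-1/\sigma$ satisfies
\[
|g_x|\le C\sigma^2(|g|+1)+Ce^{-c_0x},\qquad g(0)=0.
\]
Gronwall's inequality gives $|g|\le C$, that is, $z=\sigma+O(\sigma^2)$. By
continuity these bounds hold for all $x\ge0$. So the orbit tends to $X_+$, and
\eqref{son2} follows from \eqref{zy}. Finally, $\partial_x^k\wt U$ is a Lipschitz
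function of $(z,y)$. On $y=0$ it is $O(z^{k+1})$, because $z_x$ vanishes there to
second order. This proves \eqref{son1}.
\end{proof}

\begin{rmk}\label{layer}
If $\delta_*=O(\delta^4)$, the term $\delta_*e^{-c_0x}$ can be dropped from
\eqref{son1}--\eqref{son2}. Conversely, suppose that \eqref{son1} holds without
it. The chain rule applied to $y=v-h(u)$ gives $y_{xxx}(0)=O(\delta^4)$, whereas
the equation for $y$ gives $y_{xxx}(0)=(-c_*^3+O(\delta))y(0)$. Hence
$\delta_*=O(\delta^4)$. By \eqref{y0} this fails when $b\ne0$.
\end{rmk}

\section{Nonlinear stability of steady-states}\label{S3}

Let $Y(0,T)$ be the space of $\Phi\in C([0,T];H^1)$ with $\psi\in L^2(0,T;H^2)$
and $\psi(t,0)=0$. Write $(\rho_1,u_1,\rho_2,u_2):=(\rho,u,n,v)$, and let
$m_1(\rho_1):=\mu$ and $m_2(\rho_2):=\rho_2$ be the viscosities. Put
\begin{gather*}
D_i:=\partial_t+u_i\partial_x,\qquad d:=\psi_1-\psi_2,\qquad \wt d:=\wt u_1-\wt u_2,\\
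\omega_i:=\rho_iu_i-j_i=\rho_i\psi_i+\wt u_i\phi_i,\qquad
\tau_i:=m_i(\rho_i)u_{ix}-m_i(\wt\rho_i)\wt u_{ix}.
\end{gather*}
Thus $\omega_i$ is the perturbation of the mass flux. The system for $\Phi$ is
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\phi_{it}+\omega_{ix}=0,\\
&\rho_iD_i\psi_i+[p_i(\rho_i)-p_i(\wt\rho_i)]_x+\omega_i\wt u_{ix}
=\tau_{ix}+(-1)^i(\rho_2d+\phi_2\wt d).
\end{aligned}\right.
\end{equation}
Define $\vt:=(\delta e^{-c_0x})^{1/2}$ if $M_+>1$, and $\vt:=\sigma$ if $M_+=1$.
By Theorem \ref{T1}, $\wt d$ and the first two derivatives of the steady-state are
$O(\vt^2)$. Also $\vt^2\le\delta$ and $\int\vt^2dx\le C\delta$. The dissipation is
\[
\D:=|\psi_x|^2+d^2+\vt^2|\Phi|^2.
\]

\begin{prop}\label{apriori}
There is $\ve>0$ such that every solution $\Phi\in Y(0,T)$ of \eqref{pert} with
\begin{equation}\label{small}
\sup_{0\le t\le T}\|\Phi(t)\|_1+\delta\le\ve
\end{equation}
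satisfies, for $0\le t\le T$,
\begin{equation}\label{est}
\|\Phi(t)\|_1^2+\int_0^t\!\!\int\big(\D+|\phi_x|^2+|\psi_{xx}|^2\big)dx\,dt'
\le C\|\Phi_0\|_1^2 .
\end{equation}
\end{prop}

We prove the two lemmas behind this with general weights, so that they also give
the rates. Under \eqref{small}, both $|\Phi|$ and $|\omega|+|\psi|$ are $O(\ve)$,
and they are comparable. The relative entropy
\[
\eta:=\eta_1+\eta_2,\qquad \eta_i:=\rho_i\Big(\frac{\psi_i^2}2+P_i\Big),\qquad
P_i:=\int_{\wt\rho_i}^{\rho_i}\frac{p_i(s)-p_i(\wt\rho_i)}{s^2}\,ds,
\]
is comparable to $|\Phi|^2$.

\begin{lem}\label{A}
Fix $\Lambda\in[1,\lambda^*)$. There are $\kappa,\ve,c>0$ with the following
property. Assume \eqref{small}. Let $w(t,x)>0$ be smooth with
$\sqrt{w(0,\cdot)}\,\Phi_0\in L^2$, and let $\ell:=w_x/w$ satisfy
$\ell\ge\delta^{-1/2}\vt^2$ and
\begin{align}
&\ell\le\kappa,&&0\le w_t\le\kappa\ell w&&\text{if }M_+>1,\label{wa}\\
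&\ell\le\Lambda a\sigma,&&0\le w_t\le\kappa\sigma^2w&&\text{if }M_+=1.\label{wb}
\end{align}
Then $\int w\eta\,dx$ is absolutely continuous in $t$, and
\begin{equation}\label{mono}
\frac d{dt}\int w\eta\,dx+c\int w\D\,dx\le0
\end{equation}
for almost every $t$. If $M_+=1$, \eqref{mono} is asserted at those times at which
\begin{equation}\label{cub}
\|\ell\sigma^{-3/2}\psi(t)\|\le\ve.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the entropy identity.}
Write $p_i=p_i(\rho_i)$, $\wt p_i=p_i(\wt\rho_i)$ and $\wt p_i'=p_i'(\wt\rho_i)$.
The mass equations give
$\rho_iD_iP_i=-(p_i-\wt p_i)u_{ix}+\wt p_i'\phi_iu_i\wt u_{ix}/\wt u_i$.
Add $\psi_i$ times the second equation of \eqref{pert} and sum over $i$. This gives
\[
\eta_t-\Big(H+\sum\psi_i\tau_i\Big)_x+R+\sum\psi_{ix}\tau_i+d(\rho_2d+\phi_2\wt d)=0,
\]
where
\[
H:=-\sum\big[u_i\eta_i+(p_i-\wt p_i)\psi_i\big],\qquad
R:=\sum\wt u_{ix}\Big[\omega_i\psi_i+p_i-\wt p_i-\wt p_i'\phi_i
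-\frac{\wt p_i'\phi_i\psi_i}{\wt u_i}\Big].
\]
Multiplying by $w$ and integrating, we get
\begin{gather}
\frac d{dt}\int w\eta\,dx+|u_-|(w\eta)(t,0)+\int wQ\,dx=\int w_t\eta\,dx,\label{wid}\\
Q:=\ell H+R+\sum(\psi_{ix}+\ell\psi_i)\tau_i+d(\rho_2d+\phi_2\wt d).\notag
\end{gather}
If $w$ is unbounded, first use the weight $w/(1+w/N)$, whose logarithmic
derivatives are bounded uniformly in $N$. Since $Q\ge c|\psi_x|^2-C|\Phi|^2$ for
such weights, Gronwall's inequality gives bounds on $[0,T]$ independent of $N$.
Letting $N\to\infty$ yields \eqref{wid} and the absolute continuity.

Now expand to second order in $\Phi$, substitute
$\phi_i=(\omega_i-\rho_i\psi_i)/\wt u_i$, and use \eqref{F}. With
$k_i:=\wt p_i'/(2|j_i|)\ge c$, we find
\begin{align}
H&=\sum\Big[k_i\omega_i^2-\tfrac12F_i'(\wt u_i)\psi_i^2\Big]+O(|\Phi|^3),\label{H}\\
R&=\sum\wt u_{ix}\Big[\tfrac12F_i''(\wt u_i)\psi_i^2
+O(|\omega||\Phi|+|\Phi|^3)\Big].\label{R}
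\end{align}
Moreover $\tau_i=m_i(\rho_i)\psi_{ix}+O(\vt^2|\Phi|)$ and $\wt d=O(\vt^2)$.

\smallskip
\emph{Step 2: $M_+>1$.}
Since $F'(u_+)<0$ and $\psi_2=\psi_1-d$, \eqref{H} gives $H\ge c|\Phi|^2-Cd^2$.
As $\vt^2\le\delta^{1/2}\ell$, we obtain
\[
Q\ge(c-C\ell-C\delta^{1/2})\big(\ell|\Phi|^2+|\psi_x|^2+d^2\big).
\]
Also $w_t\eta\le C\kappa w\ell|\Phi|^2$. For small $\kappa$ and $\ve$, \eqref{mono}
follows from \eqref{wid}.

\smallskip
\emph{Step 3: $M_+=1$.}
Let $\D_*:=\D+\ell|\omega|^2$. We use the sign $\simeq$ for equality up to
\begin{equation}\label{err}
O\big(\ve^{1/4}\D_*+\ell|\psi|^3+\delta^2e^{-c_0x}|\psi|^2\big).
\end{equation}
The bounds $\delta^{-1/2}\sigma^2\le\ell\le C\sigma$ and
$|\Phi|\le C(|\omega|+|\psi|)$ show that
\[
\sigma^2|\omega||\Phi|,\quad \ell|\Phi|^3,\quad \delta^2e^{-c_0x}|\Phi|^2,\quad
\ell d^2,\quad \sigma^2|\Phi|(|d|+|\psi_x|+\ve|\Phi|)
\]
are all of the form \eqref{err}. In particular, $\sigma^2\psi_2^2\simeq\sigma^2\psi_1^2$.
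By \eqref{son2},
\[
F_i'(\wt u_i)=(-1)^{i+1}\beta-F_i''(u_+)\sigma+O(\sigma^2).
\]
Hence \eqref{H}, \eqref{R} and \eqref{son2} give
\[
\ell H\simeq\ell\sum k_i\omega_i^2-\beta\ell d\psi_1+f\ell\sigma\psi_1^2,\qquad
R\simeq af\sigma^2\psi_1^2 .
\]
Put $\mu_1:=\mu$, $\mu_2:=n_+$ and $Z:=\sqrt w\,\psi$. The remaining part of $Q$ is
$\simeq\sum\mu_i(\psi_{ix}^2+\ell\psi_i\psi_{ix})+n_+d^2$, and
$\psi_{ix}^2+\ell\psi_i\psi_{ix}=Z_{ix}^2/w-\ell^2\psi_i^2/4$. Altogether,
\begin{equation}\label{Q}
Q\simeq\frac1w\sum\mu_iZ_{ix}^2+\ell\sum k_i\omega_i^2+(n_+d^2-\beta\ell d\psi_1)
+\Big[af\sigma^2+f\ell\sigma-\frac{\mu+n_+}4\ell^2\Big]\psi_1^2 .
\end{equation}

We next bound the last two terms of \eqref{err}. We have $Z(t,0)=0$ and
$|Z_x|^2+\sigma^2|Z|^2\le Cw\D$. Therefore $|Z|^2\le x\|Z_x\|^2$ and
$\sup_x\sigma|Z|^2\le C\int w\D\,dx$. With \eqref{cub}, this gives
\begin{gather*}
\int w\delta^2e^{-c_0x}|\psi|^2dx\le C\delta^2\int w\D\,dx,\\
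\int w\ell|\psi|^3dx\le
\|\ell\sigma^{-3/2}\psi\|\,\|\sigma Z\|\,\|\sigma^{1/2}Z\|_{L^\infty}
\le C\ve\int w\D\,dx.
\end{gather*}

It remains to show that the right side of \eqref{Q} is coercive. By \eqref{sig},
$1/\sigma\ge(a-C\delta)x$. Hardy's inequality $\|Z_i/x\|\le2\|Z_{ix}\|$ and Young's
inequality give, for $0<s\le1$,
\[
\|Z_{ix}\|^2\ge\frac{a^2-C\delta}4\|\sigma Z_i\|^2,\qquad
sn_+d^2-\beta\ell d\psi_1\ge-\frac{\beta^2\ell^2}{4sn_+}\psi_1^2 .
\]
Apply the first inequality to the fraction $s$ of the viscous term, and write
$\ell=\theta a\sigma$ with $\theta=\theta(t,x)\in[0,\Lambda]$. Then
\begin{align*}
\int wQ\,dx\ge{}&\int\Big[(1-s)\Big(\sum\mu_iZ_{ix}^2+n_+wd^2\Big)
+w\ell\sum k_i\omega_i^2+\Gamma_s(\theta)\sigma^2Z_1^2\Big]dx\\
&-C\ve^{1/4}\int w\D_*\,dx,
\end{align*}
where
\[
\Gamma_s(\theta):=af(1+\theta)
-\frac{a^2\theta^2}4\Big(\mu+n_++\frac{\beta^2}{sn_+}\Big)+\frac{sa^2(\mu+n_+)}4 .
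\]
By \eqref{ab},
\[
\Gamma_1(\theta)=af\Big(1+\theta-\frac{\theta^2}4+\frac1{4(1+b^2)}\Big),
\]
which is positive for $0\le\theta<\lambda^*$. Fix $s<1$ so close to $1$ that
$\Gamma_s\ge c$ on $[0,\Lambda]$. The bracket above is then at least $cw\D_*$,
because $\sqrt w\,\psi_x=Z_x-\ell Z/2$, $|\Phi|\le C(|\omega|+|\psi_1|+|d|)$ and
$\sigma^2\le\ell\le C\sigma$. So $\int wQ\,dx\ge c\int w\D\,dx$ for small $\ve$.
Since $w_t\eta\le C\kappa w\D$, \eqref{mono} follows for small $\kappa$.
\end{proof}

\begin{lem}\label{B}
Fix $K>0$, and assume \eqref{small} with $\ve$ small. Let $W=W(x)>0$ be smooth with
$0\le W_x\le K\vt W$, and put $I_W:=\|\Phi_0\|_W^2+\|\Phi_{0x}\|_W^2$. Then
\begin{gather}
\|\Phi_x(t)\|_W^2+\int_0^t\|(\phi_x,\psi_{xx})\|_W^2\,dt'
\le C\Big(I_W+\|\Phi(t)\|_W^2+\int_0^t\!\!\int W\D\,dx\,dt'\Big),\label{B1}\\
\|\Phi_x(t)\|_W^2\le C\Big(e^{-ct}I_W+\|\Phi(t)\|_W^2
+\int_0^te^{-c(t-t')}\|\Phi(t')\|_W^2\,dt'\Big).\label{B2}
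\end{gather}
\end{lem}

\begin{proof}
We may assume that $W$ is bounded, since $W/(1+W/N)$ satisfies the same hypothesis
and increases to $W$. We work with one phase and drop the index $i$. For any
viscosity $m=m(\rho)$, the mass equation implies
$\rho D(m\rho^{-2}\rho_x)=-(mu_x)_x$. Put $G:=m\rho^{-2}\phi_x$ and
$\pi:=\rho^2p'(\rho)/m\ge c$. This identity and \eqref{pert} give
\begin{equation}\label{G}
\rho DG=-(m\psi_x)_x+r_1,\qquad \rho D\psi=(m\psi_x)_x-\pi G+r_2,
\end{equation}
with
\[
|r_1|\le C\vt^2(|\Phi|+|\Phi_x|),\qquad |r_2|\le C|d|+C\vt^2(|\Phi|+|\Phi_x|).
\]
Indeed, $r_1=-(m\wt u_x)_x-\rho D(m\rho^{-2}\wt\rho_x)$. After substituting
$D\rho=-\rho u_x$, it is smooth in $\Phi$ and affine in $\Phi_x$, has coefficients
$O(\vt^2)$, and vanishes for $\Phi\equiv0$. The bound on $r_2$ is read off from
\eqref{pert}.

Let $\mathcal G:=\frac12G^2+G\psi$. By \eqref{G},
\[
(\rho\mathcal G)_t+(\rho u\mathcal G)_x+\pi G^2
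=G(r_1+r_2)+\psi r_1-\psi(m\psi_x)_x .
\]
The chain rule used here holds along characteristics, since
$u\in L^2(0,T;W^{1,\infty})$. Multiply by $W$ and integrate. The boundary term
$\frac12|u_-|W\rho G^2$ and the term $-\frac12W_x\rho uG^2$ on the left are
nonnegative. Since $W_x|\psi|\le KW\vt|\psi|$, Young's inequality gives
\begin{equation}\label{e1}
\frac d{dt}\int W\rho\mathcal G\,dx+c\|\phi_x\|_W^2
\le C\int W\D\,dx+C\delta\|\Phi_x\|_W^2 .
\end{equation}

The second equation of \eqref{G} also reads
\begin{equation}\label{psit}
\psi_t=\frac m\rho\psi_{xx}+O\big(|\Phi_x|+|\phi_x\psi_x|+|d|+\vt^2|\Phi|\big).
\end{equation}
Multiply it by $-(W\psi_x)_x$ and integrate, using $\psi(t,0)=0$ and
\[
\|\phi_x\psi_x\|_W^2\le\|\phi_x\|^2\sup_xW\psi_x^2
\le C\ve^2\big(\|\psi_x\|_W^2+\|\psi_{xx}\|_W^2\big).
\]
The result is
\begin{equation}\label{e2}
\frac d{dt}\|\psi_x\|_W^2+c\|\psi_{xx}\|_W^2\le C\|\Phi_x\|_W^2+C\int W\D\,dx .
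\end{equation}

Add a small fixed multiple of \eqref{e2} to \eqref{e1}, and sum over the two
phases. This produces a functional $E(t)$ with
\begin{gather*}
c\|\Phi_x\|_W^2-C\|\Phi\|_W^2\le E\le C\big(\|\Phi_x\|_W^2+\|\Phi\|_W^2\big),\\
E'+c\big(\|\Phi_x\|_W^2+\|\psi_{xx}\|_W^2\big)\le C\int W\D\,dx .
\end{gather*}
Integration in time gives \eqref{B1}. Next,
$\int W\D\,dx\le\|\psi_x\|_W^2+C\|\Phi\|_W^2$, and integration by parts gives
$\|\psi_x\|_W^2\le\|\psi\|_W(\|\psi_{xx}\|_W+C\|\psi_x\|_W)$. By Young's inequality,
$E'+cE\le C\|\Phi\|_W^2$, which gives \eqref{B2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Let
\begin{equation}\label{w0}
w_0(x):=\exp\Big(-\delta^{-1/2}\int_x^\infty\vt^2\,dx'\Big).
\end{equation}
Then $e^{-C\sqrt\delta}\le w_0\le1$ and $\ell=\delta^{-1/2}\vt^2$. If $M_+>1$, we
have $\ell\le\delta^{1/2}\le\kappa/2$. If $M_+=1$, we have
$\ell\le\delta^{1/2}\sigma\le a\sigma$ and $\ell\sigma^{-3/2}\le1$, so \eqref{cub}
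follows from \eqref{small}. Lemma \ref{A} with $w=w_0$ and $\Lambda=1$, and
\eqref{B1} with $W=1$, now give \eqref{est}.
\end{proof}

Local solvability is standard (compare \cite{KaK}) and is implicit in \cite{LZZ}.
We include the argument for completeness.

\begin{lem}\label{local}
There are $\ve_1,T>0$ such that \eqref{pert} has a unique solution in $Y(0,T)$
whenever $\|\Phi_0\|_1+\delta\le\ve_1$ and $\psi(0,0)=0$.
\end{lem}

\begin{proof}
Take $\hat\psi$ in the ball of radius $L\ve_1$ of
$L^\infty(0,T;H_0^1)\cap L^2(0,T;H^2)$. Solve the mass equations with the velocities
$\wt u_i+\hat\psi_i$ along characteristics. These velocities are negative, so no
boundary value is needed. For small $T$ we get $\phi\in C([0,T];H^1)$ with
$\|\phi\|_1\le C\ve_1$. Write the equation for $\psi_i$ as a Dirichlet heat equation
with the constant far-field value of $m_i/\rho_i$ as diffusivity. Evaluate all other
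terms at $(\phi,\hat\psi)$ and treat them as a source.

The source has norm at most $C_L(\ve_1+T^{1/2})\ve_1$ in $L^2L^2$. So
$\hat\psi\mapsto\psi$ preserves the ball if $L$ is large and then $\ve_1,T$ are small.
Suppose two inputs differ by $\Delta$ in $L^\infty L^2\cap L^2H^1$. Then the densities
differ by at most $C_LT^{1/2}\Delta$ in $L^\infty L^2$. Since $L^1\subset H^{-1}$, the
sources differ by at most $C_L(\ve_1+T^{1/2})\Delta$ in $L^2H^{-1}$. The map is thus a
contraction in this weaker norm, for which the ball is complete. The same difference
estimate on short time intervals gives uniqueness in $Y(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For small $\ve_0$, \eqref{est} improves \eqref{small}. By continuity and Lemma
\ref{local}, the solution is global and \eqref{est} holds for all $t$. By
\eqref{pert} and \eqref{psit}, $\Phi_t\in L^2(0,\infty;L^2)$. The inequality
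$\|g\|_{L^\infty}^2\le2\|g\|\|g_x\|$ then gives
\[
\|\Phi(t)-\Phi(t')\|_{L^\infty}^2\le C|t-t'|^{1/2},\qquad
\int_0^\infty\|\Phi\|_{L^\infty}^4\,dt<\infty .
\]
A uniformly continuous integrable function tends to zero, so
$\|\Phi(t)\|_{L^\infty}\to0$.
\end{proof}

\section{Time convergence rates}\label{S4}

Throughout, $\Phi$ is the solution of Theorem \ref{T2}, $w_0$ is the weight
\eqref{w0}, and $\kappa$ is the constant of Lemma \ref{A}.

\subsection{Convergence rate of supersonic steady-state}

\begin{proof}[Proof of Theorem \ref{T3}\,{\rm(i)}]
Take
\[
w:=w_0\,(L+x+\kappa t)^\lambda,\qquad L:=1+2\lambda/\kappa .
\]
Then $\ell=\delta^{-1/2}\vt^2+\lambda/(L+x+\kappa t)\le\kappa$ and
$0\le w_t\le\kappa\ell w$, so \eqref{wa} holds. By Lemma \ref{A},
\[
(1+t)^\lambda\|\Phi(t)\|^2\le C\int w\eta\,dx\le C\|(1+x)^{\lambda/2}\Phi_0\|^2 .
\]
Estimate \eqref{B2} with $W=1$ gives the same rate for $\|\Phi_x\|^2$. For the
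exponential rate, argue in the same way with $w:=w_0e^{\lambda'(x+\kappa t)}$, where
$\lambda':=\min\{\lambda,\kappa/2\}$.
\end{proof}

\subsection{Convergence rate of sonic steady-state}

\begin{proof}[Proof of Theorem \ref{T3}\,{\rm(ii)}]
Fix $\Lambda\in(\lambda,\lambda^*)$. Choose $\ve_0$ so small that Theorem \ref{T2}
applies and \eqref{small} holds with the corresponding $\ve$. Take
\[
w:=w_0\,\big(\sigma^{-2}+\kappa t/\lambda\big)^{\lambda/2}.
\]
By \eqref{sig}, for small $\delta$,
\[
\delta^{-1/2}\sigma^2\le\ell\le(\delta^{1/2}+\lambda a+C\delta)\sigma\le\Lambda a\sigma,
\qquad 0\le w_t\le\kappa\sigma^2w,
\]
so \eqref{wb} holds. Since $\lambda\ge1$,
\[
\|\ell\sigma^{-3/2}\psi\|^2\le C\|\sigma^{-1/2}\psi\|^2\le C\int w\eta\,dx .
\]
The last integral is continuous in $t$, is initially $O(\ve_0^2)$, and does not
increase while \eqref{cub} holds. Hence, for small $\ve_0$, \eqref{cub} and
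\eqref{mono} hold for all time.

Let $W:=\sigma^{-\nu}$ with $0\le\nu\le\lambda$. Since
$w\ge cW(1+t)^{(\lambda-\nu)/2}$, we obtain
\[
(1+t)^{(\lambda-\nu)/2}\|\Phi(t)\|_W^2+\int_0^t\!\!\int W\D\,dx\,dt'
\le C\|\sigma^{-\lambda/2}\Phi_0\|^2 .
\]
As $0\le W_x\le6a\sigma W$, Lemma \ref{B} applies. Estimate \eqref{B1} gives the
stated integrability in time, and \eqref{B2} gives the stated rate.

It remains to check continuity in time with the weight $W$. The weights
$W_N:=W^2/(N+W)$ satisfy the hypothesis of Lemma \ref{B} with $K=12a$. They decrease
to $0$ as $N\to\infty$, and $W-W_N$ is bounded. The function $\int W\eta\,dx$ is
continuous by Step 1 of Lemma \ref{A}, and hence so is $\int W_N\eta\,dx$. By Dini's
theorem, $\|\Phi\|_{W_N}\to0$ uniformly on bounded time intervals. By \eqref{B2}, the
same is true of $\|\Phi_x\|_{W_N}$. Together with $\Phi\in C([0,\infty);H^1)$, this
gives $\sigma^{-\nu/2}\Phi\in C([0,\infty);H^1)$.
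\end{proof}

\end{document}
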